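\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title[An iterated colorful KKM theorem]{An iterated colorful KKM theorem and the optimal piercing bound for 3-intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a polytopal KKM theorem in which the colors themselves obey a KKM condition, and in which several colorings can be imposed at once. As the main application we show that every finite family of separated $3$-intervals satisfies $\tau\le 4\nu$, which is best possible for every $\nu$. The optimal bound for $2$-intervals was found by Tardos in 1995, and Kaiser's theorem gives $\tau\le 6\nu$ for $3$-intervals. We improve Kaiser's bound for separated $d$-intervals for all $d\ge 3$. We also determine the number of cuts needed for an envy-free division among $n$ players: it is exactly $3(n-1)$ for two cakes and $7(n-1)$ for three.
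\end{abstract}

\maketitle

\section{Introduction}

Write $\Delta^{m-1}=\conv\{e_1,\dots,e_m\}$ for the standard simplex, and $F(P)$ for the set of non-empty proper faces of a polytope $P$. Closed sets $(A_\tau\mid \tau\in F(P))$ form a \emph{Komiya cover} of $P$ if each face $\sigma$, including $P$ itself, lies in $\bigcup_{\tau\subset\sigma}A_\tau$. Extending the KKM theorem \cite{KKM} and Shapley's KKMS theorem, Komiya \cite{Komiya} showed that such a cover contains intersecting sets whose faces are balanced around any prescribed point. Frick and Zerbib \cite{FZ} combined this with Gale's colorful KKM theorem \cite{Gale}. Building on work of Sober\'on \cite{Soberon}, McGinnis and Zerbib then weakened the assumption on the colors.

For $N\ge k$, closed sets $(A^j_\tau\mid j\in[N],\ \tau\in F(P))$ form a \emph{$k$-weakly Komiya cover} if $(\bigcup_{j\in I}A^j_\tau\mid\tau\in F(P))$ is a Komiya cover whenever $I\subset[N]$ has size $N-k+1$.

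\begin{theorem}[McGinnis--Zerbib \cite{MZ}]\label{thm:MZ}
Let $P$ be a polytope of dimension $k-1\ge1$, let $p\in P$, and let $(A^j_\tau)$ be a $k$-weakly Komiya cover of $P$. For any points $y^j_\tau\in\tau$ there are distinct indices $j_1,\dots,j_k$ and faces $\tau_1,\dots,\tau_k$ such that $p$ is in the convex hull of the points $y^{j_t}_{\tau_t}$ and the sets $A^{j_t}_{\tau_t}$ have a common point.
\end{theorem}

In piercing and fair division problems, such a theorem is typically applied to a product of simplices. It yields a fractionally balanced hypergraph, from which a matching is then extracted; see the survey \cite{survey}. The second step has a limit. Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{ABBSZ} found fractionally balanced $3$-partite hypergraphs with sides of sizes $n,n,2n-1$ and matching number at most $\lceil 4n/5\rceil$. We show that a cover of $\Delta^{n-1}\times\Delta^{n-1}\times\Delta^{2n-2}$ nevertheless always yields a matching of size $n$. The idea is to balance the factors one after another, and to discard some of the sets between the steps.

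\begin{definition}
Let $P$ be a polytope of dimension $D\ge1$, let $r\ge0$, and put
\[
P_r=P\times\Delta^{D}\times\Delta^{2D}\times\Delta^{4D}\times\dots\times\Delta^{2^{r-1}D},
\]
so that $P_0=P$ and $\dim P_r=2^rD$. A \emph{label} is a face of $P_r$ of the form $\lambda=\tau\times\{e_{i_1}\}\times\dots\times\{e_{i_r}\}$ with $\tau\in F(P)$. We call $\tau$ the \emph{base} of $\lambda$, and $i_\ell$ its \emph{$\ell$-th color}. Two labels are \emph{color-disjoint} if their $\ell$-th colors differ for every $\ell\in[r]$.
\end{definition}

Our main theorem is the following. In a cover indexed by labels, all other faces are understood to carry the empty set.

\begin{theorem}\label{thm:main}
Let $p\in P$, and let $(A_\lambda)$ be a Komiya cover of $P_r$ indexed by labels. For each label $\lambda$ let $y_\lambda$ be a point of its base. Then there are pairwise color-disjoint labels $\lambda_1,\dots,\lambda_s$ such that
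\[
p\in\conv\{y_{\lambda_1},\dots,y_{\lambda_s}\}\qquad\text{and}\qquad A_{\lambda_1}\cap\dots\cap A_{\lambda_s}\neq\emptyset .
\]
\end{theorem}

The case $r=0$ is Komiya's theorem. The case $r=1$ already implies the theorem of Frick and Zerbib: given $D+1$ Komiya covers $(B^i_\tau)$ of $P$, use the sets $B^i_\tau\times\{z\mid z_i\ge 1/(D+1)\}$. What is new is that no single color has to cover $P$. The theorem also has a sparse colorful form, which extends Theorem \ref{thm:MZ}.

\begin{theorem}\label{thm:sparse}
Let $p\in P$ and $k=2^rD+1$, and let $(A^j_\lambda)$ be a $k$-weakly Komiya cover of $P_r$ indexed by labels. Let $y^j_\lambda$ be points of the base of $\lambda$. Then there are distinct indices $j_1,\dots,j_s$ and pairwise color-disjoint labels $\lambda_1,\dots,\lambda_s$ such that $p$ is in the convex hull of the points $y^{j_t}_{\lambda_t}$ and the sets $A^{j_t}_{\lambda_t}$ have a common point.
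\end{theorem}

Our principal application is to piercing. Fix $d$ disjoint copies of the real line. A \emph{separated $d$-interval} is a union of $d$ non-empty compact intervals, one on each line. For a finite hypergraph $H$ of such sets, the \emph{matching number} $\nu(H)$ is the largest number of pairwise disjoint edges, and the \emph{piercing number} $\tau(H)$ is the smallest number of points meeting all edges. Gy\'arf\'as and Lehel \cite{GL} proved in 1970 that $\tau$ is bounded in terms of $\nu$ and $d$. They also showed that for $d=3$ and $\nu=1$ the largest value of $\tau$ is $4$. The standard general bound is topological.

\begin{theorem}[Tardos \cite{Tardos} for $d=2$, Kaiser \cite{Kaiser}]\label{thm:TK}
If $d\ge2$ and $H$ is a hypergraph of separated $d$-intervals, then $\tau(H)\le(d^2-d)\nu(H)$.
\end{theorem}

This is sharp for $d=2$. Matou\v{s}ek \cite{Matousek} showed that it is within a polylogarithmic factor of the truth for large $d$. To our knowledge, the optimal bound had not been determined for any $d\ge3$. We determine it for $d=3$, and we improve Theorem \ref{thm:TK} for every $d\ge3$.

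\begin{theorem}\label{thm:piercing}\hfill
\begin{enumerate}
\item Every hypergraph $H$ of separated $3$-intervals satisfies $\tau(H)\le4\nu(H)$. Equality is attained for every value of $\nu(H)$.
\item For $d\ge2$, every hypergraph $H$ of separated $d$-intervals satisfies
\[
\tau(H)\le\min\{2^{d-1},\ d^2-2d+2\}\,\nu(H).
\]
\end{enumerate}
\end{theorem}

The bound $2^{d-1}$ comes from Theorem \ref{thm:main}, and it is the smaller of the two for $d=3,4,5$. The bound $d^2-2d+2$ needs only Komiya's theorem and a theorem of Aharoni, Berger and Meshulam \cite{ABM}. For $d=3$ it equals $5$, and in that case it can also be deduced from the results of \cite{ABBSZ}.

There are two colorful versions. A matching in $(\F_1,\dots,\F_N)$ is \emph{colorful} if its edges are taken from distinct hypergraphs $\F_j$.

\begin{theorem}\label{thm:colorful}
Let $n,d\ge2$, and let $\F_1,\dots,\F_N$ be hypergraphs of separated $d$-intervals. Each of the following conditions guarantees a colorful matching of size $n$.
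\begin{enumerate}
\item $N\ge k=2^{d-1}(n-1)+1$, and $\tau(\bigcup_{j\in I}\F_j)\ge k$ for every $I\in\binom{[N]}{N-k+1}$.
\item $N=n$, and $\tau(\F_j)\ge(2^d-1)(n-1)+1$ for every $j$.
\end{enumerate}
The bound on the piercing number cannot be lowered in (1) for $d=3$, or in (2) for $d=2,3$.
\end{theorem}

For $d=3$, part (1) has $k=4n-3$, whereas the corresponding result of \cite{MZ} has $k=6n-5$.

The second application is to the division of multiple cakes, a problem introduced by Cloutier, Nyman and Su \cite{CNS} and studied further in \cite{LMC,NSZ,ABBSZ,MZ}. There are $d$ cakes, each an interval, and cake $\ell$ is cut into $m_\ell$ possibly empty interval pieces. A \emph{tuple} consists of one piece from each cake. Two tuples are \emph{disjoint} if they use different pieces in every cake. A player is \emph{hungry} if two conditions hold: in every partition she prefers at least one tuple of non-empty pieces, and the set of partitions in which she prefers a given tuple is closed. We say that $(m_1,\dots,m_d)$ \emph{serves $n$ players} if any $n$ hungry players prefer pairwise disjoint tuples in some partition.

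It was shown in \cite{CNS} that $(2,3)$ and $(4,4,4)$ serve two players, while $(2,2)$ and $(3,3,3)$ do not. By \cite{ABBSZ}, $n$ players are served by $(2n-1,2n-1)$, and for even $n$ by $(n,n^2-n/2)$.

\begin{theorem}\label{thm:cakes}
Let $n\ge2$ and $d\ge1$.
\begin{enumerate}
\item The sequence $(n,\ 2n-1,\ 4n-3,\ \dots,\ 2^{d-1}(n-1)+1)$ serves $n$ players.
\item No lexicographically smaller sequence of length $d$ serves $n$ players.
\item For $d\le3$, no sequence with $\sum_\ell(m_\ell-1)<(2^d-1)(n-1)$ serves $n$ players.
\end{enumerate}
\end{theorem}

Thus the least number of cuts that serves $n$ players is $3(n-1)$ for two cakes and $7(n-1)$ for three. Part (2) also shows that none of the simplices in Theorem \ref{thm:main} can be replaced by a smaller one. We do not know whether Theorem \ref{thm:piercing} is sharp for any $d\ge4$, and we do not improve the bound for $d$-intervals that are not separated.

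Section \ref{sec:prelim} collects the topological preliminaries. Section \ref{sec:sub} contains the key step, which passes from a colored complex to its colorful subcomplex. Theorems \ref{thm:main} and \ref{thm:sparse} are proved in Section \ref{sec:proof}, and the applications, with the examples showing sharpness, in Section \ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

All maps are continuous, all complexes are finite, and we identify a complex with its underlying space. For a point $x$ of a polytope, $\supp(x)$ is the smallest face containing $x$. In a product of polytopes we have $\supp(x,z)=\supp(x)\times\supp(z)$.

We use a variant of the essential maps of dimension theory (see \cite{Engelking}) that takes faces into account.

\begin{definition}
Let $Y$ be a compact metric space, $P$ a polytope, and $f,g:Y\to P$ maps. We say that $g$ is \emph{subordinate} to $f$ if $g(w)\in\supp(f(w))$ for all $w\in Y$. The map $f$ is \emph{essential} if every map subordinate to it is surjective.
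\end{definition}

In particular, an essential map is surjective.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item[(a)] The identity map of a polytope of positive dimension is essential.
\item[(b)] A map subordinate to an essential map is essential.
\item[(c)] If $h:Z\to Y$ and $f:Y\to P$ are maps and $f\circ h$ is essential, then $f$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g:P\to P$ is subordinate to the identity, then the straight-line homotopy from $g$ to the identity keeps $\partial P$ inside $\partial P$. Hence $g|_{\partial P}$ has degree one, and $g$ is surjective. This proves (a). Part (b) holds because subordination is transitive. For (c), let $g$ be subordinate to $f$. Then $g\circ h$ is subordinate to $f\circ h$, so $g\circ h$ is surjective, and so is $g$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $P,Q$ be polytopes, let $(f_1,f_2):Y\to P\times Q$ be essential, and let $z\in Q$. Then the restriction of $f_1$ to $W=f_2^{-1}(z)$ is essential.
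\end{lemma}

\begin{proof}
Let $g:W\to P$ be subordinate to $f_1|_W$. We extend $g$ to a map $G:Y\to P$ with $G(f_1^{-1}(\sigma))\subset\sigma$ for every face $\sigma$, treating the faces in order of increasing dimension. When $\sigma$ is reached, $G$ is already defined on the closed subset
\[
f_1^{-1}(\sigma)\cap\big(W\cup f_1^{-1}(\partial\sigma)\big)
\]
of $f_1^{-1}(\sigma)$, and it takes values in $\sigma$ there. Since $\sigma$ is homeomorphic to a cube, Tietze's theorem extends $G$ to a map $f_1^{-1}(\sigma)\to\sigma$. Distinct faces of the same dimension meet only in smaller faces, so these extensions are compatible.

The map $(G,f_2)$ is subordinate to $(f_1,f_2)$, and is therefore surjective. So for every $p\in P$ there is $w\in Y$ with $G(w)=p$ and $f_2(w)=z$. This point lies in $W$, and $g(w)=p$.
\end{proof}

The next result is needed only for Theorem \ref{thm:sparse} and Theorem \ref{thm:colorful}(1).

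\begin{theorem}[{\cite[Theorem 3.1]{MZ}}]\label{thm:refine}
Let $(A^j_\tau)$ be a $k$-weakly Komiya cover of a polytope of dimension $k-1\ge1$. Every triangulation of the polytope has a refinement whose vertices $v$ can be given indices $j(v)$ and faces $\lambda(v)\subset\supp(v)$ so that $v\in A^{j(v)}_{\lambda(v)}$ and adjacent vertices have different indices.
\end{theorem}

\section{Passing to the colorful subcomplex}\label{sec:sub}

A coloring $c:V(K)\to[k]$ of a simplicial complex $K$ defines a simplicial map $K\to\Delta^{k-1}$, which we also denote by $c$. The \emph{colorful subcomplex} of $K$ consists of the simplices whose vertices have distinct colors.

\begin{theorem}\label{thm:key}
Let $K$ be a simplicial complex of dimension at most $2k-2$, with a coloring $c:V(K)\to[k]$. Let $y:K\to P$ be a map to a polytope that is affine on every simplex. If $(y,c):K\to P\times\Delta^{k-1}$ is essential, then the restriction of $y$ to the colorful subcomplex $K'$ is essential.
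\end{theorem}

The proof restricts to the locus where all $k$ colors meet. This locus has dimension at most $k-1$, and every color is available near each of its points. We can therefore color its barycentric subdivision by dimension, as in the owner labelings of Simmons and Su \cite{Su}.

\begin{proof}
Let $b$ be the barycenter of $\Delta^{k-1}$, and let $W=c^{-1}(b)$. By Lemma \ref{lem:slice}, $y|_W$ is essential.

Call a simplex $\sigma$ of $K$ \emph{full} if all $k$ colors occur on its vertices, and write $|\sigma|$ for its number of vertices. The set $W_\sigma=W\cap\sigma$ consists of the points of $\sigma$ whose barycentric coordinates sum to $1/k$ on each color class. It is empty unless $\sigma$ is full, and then it is a product of $k$ simplices. Its faces are the sets $W_\rho$ for full $\rho\subset\sigma$, and its relative interior is the intersection of $W$ with the relative interior of $\sigma$. Thus $W$ is a polytopal complex. Its barycentric subdivision has one vertex $w_\sigma$ for each full simplex $\sigma$, and one simplex for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_q$ of full simplices.

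A full simplex satisfies $k\le|\sigma|\le2k-1$. So we may choose a vertex $v_\sigma$ of $\sigma$ with
\[
c(v_\sigma)=|\sigma|-k+1 .
\]
For a chain as above, the vertices $v_{\sigma_0},\dots,v_{\sigma_q}$ all belong to $\sigma_q$ and have distinct colors, so they span a simplex of $K'$. Hence $w_\sigma\mapsto v_\sigma$ defines a simplicial map $h$ from the barycentric subdivision of $W$ to $K'$.

Let $w\in W$, and let $\sigma$ be the simplex of $K$ containing $w$ in its relative interior. Then $w$ lies in the simplex of a chain whose largest member is $\sigma$, so $h(w)\in\sigma$. Since $y$ is affine on $\sigma$ and $w$ is a relative interior point, $y(\sigma)\subset\supp(y(w))$. Therefore $y\circ h$ is subordinate to $y|_W$. By Lemma \ref{lem:basic}(b) the map $y\circ h$ is essential, and by Lemma \ref{lem:basic}(c) so is $y|_{K'}$.
\end{proof}

\begin{example}
Let $k=2$, and let $K$ be a triangulated square whose bottom side has color $1$ and whose top side has color $2$. Then $W$ contains a path from the left side to the right side, running between the two colors. The path crosses bicolored edges and bicolored triangles alternately. The map $h$ picks a vertex of color $1$ from each edge and a vertex of color $2$ from each triangle. The result is a walk from left to right along bicolored edges of $K$.
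\end{example}

The conclusion of Theorem \ref{thm:key} has the same form as its hypothesis, so the theorem can be iterated. This gives a labeling version of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:labeling}
Let $T$ be a triangulation of $P_r$, and let $p\in P$. Suppose that each vertex $v$ of $T$ is given a label $\lambda(v)\subset\supp(v)$ and a point $y(v)$ in the base of $\lambda(v)$. Then $T$ has a simplex $\sigma$ whose vertices have pairwise color-disjoint labels and satisfy $p\in\conv\{y(v)\mid v\in V(\sigma)\}$.
\end{theorem}

\begin{proof}
Let $c_\ell(v)$ be the $\ell$-th color of $\lambda(v)$. Extend $y$ affinely over the simplices of $T$, and put
\[
f_\ell=(y,c_1,\dots,c_\ell):T\to P_\ell\qquad(0\le\ell\le r).
\]
Let $K_r=T$, and for $\ell=r,\dots,1$ let $K_{\ell-1}$ be the colorful subcomplex of $K_\ell$ with respect to $c_\ell$. We have $\dim K_\ell\le2^\ell D$ for all $\ell$. Indeed, this is clear for $\ell=r$, and for $\ell<r$ it holds because $c_{\ell+1}$ takes at most $2^\ell D+1$ values.

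We show by downward induction that $f_\ell|_{K_\ell}$ is essential. A point $x\in P_r$ lies in the relative interior of a simplex of $T$. Every vertex $v$ of that simplex satisfies $f_r(v)\in\lambda(v)\subset\supp(v)\subset\supp(x)$, so $f_r(x)\in\supp(x)$. By Lemma \ref{lem:basic}(a) and (b), $f_r$ is essential.

Now suppose that $\ell\ge1$ and that $f_\ell=(f_{\ell-1},c_\ell)$ is essential on $K_\ell$. With $k=2^{\ell-1}D+1$ we have $P_\ell=P_{\ell-1}\times\Delta^{k-1}$ and $\dim K_\ell\le2k-2$. By Theorem \ref{thm:key}, $f_{\ell-1}$ is essential on $K_{\ell-1}$.

In particular $y=f_0$ maps $K_0$ onto $P$, so $p\in y(\sigma)$ for some simplex $\sigma$ of $K_0$. Each of $c_1,\dots,c_r$ is injective on the vertices of $\sigma$, as required.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sparse}}\label{sec:proof}

We begin with Theorem \ref{thm:main}. Take a triangulation of $P_r$ whose simplices have diameter at most $\varepsilon$. By the covering condition, each vertex $v$ has a label $\lambda(v)\subset\supp(v)$ with $v\in A_{\lambda(v)}$. Put $y(v)=y_{\lambda(v)}$. Theorem \ref{thm:labeling} gives pairwise color-disjoint labels $\lambda_1,\dots,\lambda_s$ with $p\in\conv\{y_{\lambda_1},\dots,y_{\lambda_s}\}$, together with points of $A_{\lambda_1},\dots,A_{\lambda_s}$ that are within distance $\varepsilon$ of each other. Only finitely many sets of labels exist, so the same set occurs along a sequence $\varepsilon\to0$. Since the sets $A_{\lambda_t}$ are compact, they have a common point.

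For Theorem \ref{thm:sparse}, first refine the triangulation by Theorem \ref{thm:refine}, which applies because $\dim P_r=k-1$. The faces $\lambda(v)$ are labels, since the sets attached to other faces are empty. Put $y(v)=y^{j(v)}_{\lambda(v)}$ and argue as before. The vertices of the simplex given by Theorem \ref{thm:labeling} have distinct indices $j(v)$. \qed

\medskip

The applications use the following special case. We identify the vertices of a product of simplices with tuples of indices, and we call two tuples \emph{disjoint} if they differ in every coordinate.

\begin{corollary}\label{cor:product}
Let $n,d\ge2$, and consider the product of $d$ simplices
\[
Q=\Delta^{n-1}\times\Delta^{n-1}\times\Delta^{2(n-1)}\times\dots\times\Delta^{2^{d-2}(n-1)},
\]
which has dimension $k-1=2^{d-1}(n-1)$.
\begin{enumerate}
\item In a Komiya cover of $Q$ indexed by vertices, some $n$ sets indexed by pairwise disjoint tuples have a common point.
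\item In a $k$-weakly Komiya cover of $Q$ indexed by vertices, such sets can be found with distinct upper indices.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} or Theorem \ref{thm:sparse} with $P=\Delta^{n-1}$, $r=d-1$, and $p$ the barycenter of $P$. Labels whose base is not a vertex get the empty set. Since $p$ lies in the convex hull of the bases of the labels obtained, all $n$ vertices of $P$ occur as bases. Choose one label for each of them.
\end{proof}

\section{Applications: proofs of Theorems \ref{thm:piercing}, \ref{thm:colorful} and \ref{thm:cakes}}\label{sec:apps}

A point $x$ of $\Delta^{m_1-1}\times\dots\times\Delta^{m_d-1}$ describes a partition of $d$ cakes, with $m_\ell-1$ cuts in cake $\ell$. Its coordinates are the relative lengths of the pieces, and we regard the pieces as closed intervals. A tuple $t$ is a vertex of $\supp(x)$ exactly when all its pieces have positive length.

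We translate piercing problems into this language in the usual way \cite{AKZ,ABBSZ}. For finitely many separated $d$-intervals, only the order of the endpoints on each line matters. So we may assume that all endpoints are integers in $[1,L-1]$, and we regard the segment $[0,L]$ of line $\ell$ as cake $\ell$. Let $F^+$ be obtained from $F$ by extending each component by $1/3$ at both ends. We say that $F$ \emph{fits} the tuple $t$ in the partition $x$ if every component of $F^+$ lies in the corresponding piece of $t$. This relation has three properties.
\begin{enumerate}
\item[(F1)] The set of partitions in which $F$ fits $t$ is closed, and in such a partition the pieces of $t$ have positive length.
\item[(F2)] Round every cut of $x$ to a nearest integer. If the rounded cuts miss $F$, then $F$ fits some tuple in $x$.
\item[(F3)] If $F$ and $G$ fit disjoint tuples in $x$, then $F\cap G=\emptyset$.
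\end{enumerate}
Property (F1) is clear. For (F2), a cut lying in $F^+$ would be rounded to a point of $F$, so $F^+$ contains no cut. For (F3), if $F$ meets $G$, then $F^+\cap G^+$ contains an interval of positive length, which cannot lie in two different pieces.

For a hypergraph $H$, let $A_t(H)$ be the set of partitions in which some edge of $H$ fits $t$. By (F1) and (F2), these sets form a Komiya cover whenever $\tau(H)$ exceeds the number of cuts.

\subsection{Upper bounds}

\begin{proof}[Proof of the bound $\tau\le2^{d-1}\nu$ and of Theorem \ref{thm:colorful}(1)]
Let $\nu(H)=n-1\ge1$, and suppose that $\tau(H)>2^{d-1}(n-1)$. The partitions described by the polytope $Q$ of Corollary \ref{cor:product} have $2^{d-1}(n-1)$ cuts, so the sets $A_t(H)$ form a Komiya cover of $Q$. Corollary \ref{cor:product}(1) gives a partition in which $n$ edges fit pairwise disjoint tuples. By (F3) these edges form a matching of size $n$, a contradiction.

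Under the hypothesis of Theorem \ref{thm:colorful}(1), the sets $A_t(\F_j)$ form a $k$-weakly Komiya cover of $Q$. Corollary \ref{cor:product}(2) and (F3) then give a colorful matching of size $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cakes}(1) and Theorem \ref{thm:colorful}(2)]
Let $R=\prod_{\ell=1}^d\Delta^{2^{\ell-1}(n-1)}$, and let $B^j_t\subset R$ be the set of partitions in which player $j$ prefers $t$. In $\Delta^{n-1}\times R$ define
\[
A_{(j,t)}=\{z\in\Delta^{n-1}\mid z_j\ge1/n\}\times B^j_t .
\]
These sets are closed. Given $(z,x)$, choose $j$ with $z_j\ge1/n$, and choose a tuple $t$ of non-empty pieces that player $j$ prefers in $x$. Then $(z,x)\in A_{(j,t)}$, and $(j,t)$ is a vertex of $\supp(z,x)$. So we have a Komiya cover. Corollary \ref{cor:product}(1), applied with $d+1$ factors, gives a partition in which the $n$ players prefer pairwise disjoint tuples.

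The partitions in $R$ have $(2^d-1)(n-1)$ cuts. Under the hypothesis of Theorem \ref{thm:colorful}(2), the sets $B^j_t=A_t(\F_j)$ therefore describe hungry players. By (F3), the resulting partition yields a colorful matching of size $n$.
\end{proof}

For the second bound in Theorem \ref{thm:piercing}(2) we need the \emph{fractional width} $w^*(\mathcal H)$ of a finite hypergraph $\mathcal H$. It is the minimum of $\sum_{E}f(E)$ over all functions $f:\mathcal H\to\mathbb R_{\ge0}$ with $\sum_{E}f(E)|E\cap E'|\ge1$ for every $E'\in\mathcal H$.

\begin{theorem}[Aharoni--Berger--Meshulam \cite{ABM}]\label{thm:ABM}
Let $\mathcal H_1,\dots,\mathcal H_n$ be finite hypergraphs with $w^*(\bigcup_{i\in I}\mathcal H_i)>|I|-1$ for every non-empty $I\subset[n]$. Then there are pairwise disjoint edges $E_i\in\mathcal H_i$, $i\in[n]$.
\end{theorem}

\begin{proof}[Proof of the bound $\tau\le(d^2-2d+2)\nu$]
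Let $\nu(H)=n-1\ge1$. Cut the first line into $n$ pieces, and each other line into $m=(d-1)(n-1)+1$ pieces. This uses $(d^2-2d+2)(n-1)$ cuts. Suppose that $\tau(H)$ is larger than this number.

Apply Komiya's theorem (Theorem \ref{thm:main} with $r=0$) to the cover $(A_t(H))$, with $p$ the barycenter of the product. We obtain a partition $x$ and a probability distribution $\mu$ on the tuples $t$ with $x\in A_t(H)$, such that every coordinate of $t$ is uniformly distributed. Let $t'$ be the set of pieces of $t$ on the last $d-1$ lines, and put $\mathcal H_i=\{t'\mid\mu(t)>0,\ t_1=i\}$.

Every edge $E$ of one of these hypergraphs satisfies
\[
\sum_t\mu(t)\,|E\cap t'|=\frac{d-1}{m}<\frac1{n-1}.
\]
Let $I\subset[n]$ be non-empty, and let $f$ attain the fractional width of $\bigcup_{i\in I}\mathcal H_i$. Then
\[
\frac{|I|}{n}=\sum_{t_1\in I}\mu(t)\le\sum_{t_1\in I}\mu(t)\sum_Ef(E)\,|E\cap t'|<\frac1{n-1}\sum_Ef(E).
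\]
So this fractional width exceeds $|I|(n-1)/n$, which is at least $|I|-1$. Theorem \ref{thm:ABM} gives $n$ pairwise disjoint tuples $t$ with $x\in A_t(H)$. By (F3) we get $\nu(H)\ge n$, a contradiction.
\end{proof}

\subsection{Sharpness}

We first give an example with $\tau=4\nu$. Such examples go back to \cite{GL}. The one below mixes whole intervals with movable points, as in \cite{Matousek}.

\begin{example}\label{ex:four}
Choose disjoint non-degenerate intervals $J_0,J_2$ on the first line, $J_1,J_3$ on the second, and $Z_0,Z_1$ on the third. Mark four points in each of these six intervals. For $i\in\{0,1,2,3\}$, a $3$-interval of \emph{type $i$} consists of:
\begin{itemize}
\item the whole interval $J_i$;
\item one marked point of $J_{i+1}$, where $J_4=J_0$;
\item the whole interval $Z_i$ if $i\in\{0,1\}$, and one marked point of $Z_{i-2}$ if $i\in\{2,3\}$.
\end{itemize}
Take all $3$-intervals of the four types. Two of type $i$ meet in $J_i$. Types $i$ and $i+1$ (modulo $4$) meet in $J_{i+1}$. Types $0$ and $2$ meet in $Z_0$, and types $1$ and $3$ meet in $Z_1$. So the matching number is $1$.

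A set of three points misses one of the four disjoint sets $J_0\cup Z_0$, $J_1\cup Z_1$, $J_2$, $J_3$. It also misses a marked point in each of the six intervals. Hence it misses a $3$-interval of the corresponding type, and the piercing number is at least $4$.
\end{example}

Placing $\nu$ disjoint copies side by side gives a hypergraph with matching number $\nu$ and piercing number $4\nu$. This completes the proof of Theorem \ref{thm:piercing}. Taking every $\F_j$ to be this hypergraph with $\nu=n-1$ shows that Theorem \ref{thm:colorful}(1) is sharp for $d=3$.

The remaining examples rest on a covering lemma. Put $\gamma_d=(1,2,4,\dots,2^{d-1})$, and write $\lex$ for the lexicographic order. This is a total order compatible with addition, and decreasing a coordinate decreases a vector.

\begin{lemma}\label{lem:cover}
Suppose we are given $d$ partitions of a compact interval $J$ into closed intervals, the $\ell$-th having $a_\ell$ cuts in the interior of $J$. In each of the following cases, $J$ can be covered by choosing one piece from each partition:
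\begin{enumerate}
\item[(i)] $(a_1,\dots,a_d)\lex\gamma_d$;
\item[(ii)] $d\le3$ and $a_1+\dots+a_d<2^d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $d$. If $a_1=0$, then the first partition has $J$ as a piece. Otherwise $d\ge2$, $a_1=1$, and $(a_2,\dots,a_d)\lex2\gamma_{d-1}$. The first partition has two pieces. For each of them, form the vector counting the cuts of the other partitions in its interior. The sum of the two vectors is coordinatewise at most $(a_2,\dots,a_d)$, so one of them is lexicographically smaller than $\gamma_{d-1}$. Cover that piece by induction, and use the first partition for the other piece.

For (ii), order the partitions so that $a_1\le\dots\le a_d$. Then (i) applies, unless $d=3$ and $a_1=a_2=a_3=2$. In that case choose the partition whose first cut lies farthest to the right, and use its first piece. Each of the other two partitions has at most one cut in the interior of the remaining interval, so (i) applies there.
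\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge2$ and $d,K\ge1$. There are hypergraphs $\F_1,\dots,\F_n$ of separated $d$-intervals with integer endpoints that have no colorful matching of size $n$ and have the following property. Let $X$ be a set of fewer than $K$ integer points, of which $a_\ell$ lie on line $\ell$. If either
\begin{enumerate}
\item[(i)] $(a_1,\dots,a_d)\lex(n-1)\gamma_d$, or
\item[(ii)] $d\le3$ and $|X|<(2^d-1)(n-1)$,
\end{enumerate}
then $X$ misses an edge of every $\F_j$.
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_{n-1}$ be disjoint intervals with integer endpoints, each containing $K(K+1)$ integers. We call them \emph{blocks}, and we place a copy of each on every line. We write a separated $d$-interval as $(I_1,\dots,I_d)$, regarding its components as subsets of $\mathbb R$.

For $j<n$, let $\F_j$ consist of all $(I,\dots,I)$ with $I=[u,u+K]\subset B_j$ and $u$ an integer. Let $\F_n$ consist of all $(I_1,\dots,I_d)$ with integer endpoints such that, for some $j$, all components lie in $B_j$ and $I_1\cup\dots\cup I_d$ contains all but at most $K$ of the integers in $B_j$.

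Consider an edge of $\F_n$ lying in $B_j$ and an edge $(I,\dots,I)$ of $\F_j$. Since $I$ contains $K+1$ integers, one of them lies in some $I_\ell$, and the two edges meet on line $\ell$. So there is no colorful matching of size $n$.

For $j<n$, the hypergraph $\F_j$ has $K$ pairwise disjoint edges, so $X$ misses one of them. It remains to treat $\F_n$. There are $n-1$ blocks, so for some block $B_j$ the numbers of points of $X$ in its $d$ copies satisfy the corresponding condition (i) or (ii) of Lemma \ref{lem:cover}. Use these points as cuts. The lemma gives pieces $C_1,\dots,C_d$, one on each line, whose union is $B_j$.

Let $X_\ell$ be the part of $X$ on line $\ell$, and let $I_\ell$ be the convex hull of the integers in $C_\ell\setminus X_\ell$. If there are no such integers, let $I_\ell$ be a single integer of $B_j\setminus X_\ell$. As $X_\ell$ avoids the interior of $C_\ell$, it misses $I_\ell$. Every integer of $B_j$ outside $X_1\cup\dots\cup X_d$ belongs to some $I_\ell$. Thus $(I_1,\dots,I_d)$ is an edge of $\F_n$ missed by $X$.
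\end{proof}

\begin{proof}[Proof of the sharpness of Theorem \ref{thm:colorful}(2)]
Let $d\le3$, and apply Proposition \ref{prop:lower} with $K=(2^d-1)(n-1)$. All endpoints are integers, so a smallest piercing set can be taken to consist of integers. By case (ii), $\tau(\F_j)\ge K$ for every $j$, yet there is no colorful matching of size $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cakes}(2) and (3)]
Let $(m_1,\dots,m_d)$ be a sequence as in (2) or (3), and apply Proposition \ref{prop:lower} with $K=m_1+\dots+m_d$. Translate the blocks into $[1,L-1]$ for a suitable $L$. Let player $j$ prefer the tuple $t$ exactly when some edge of $\F_j$ fits $t$.

In every partition, the rounded cuts form a set of fewer than $K$ integer points satisfying (i) or (ii). By (F1) and (F2), all the players are therefore hungry. If they preferred pairwise disjoint tuples in some partition, then (F3) would give a colorful matching of size $n$, which does not exist.
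\end{proof}

\end{document}
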